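\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Stability of spinning $Q$-balls in three dimensional Klein-Gordon and Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A \textit{$Q$-ball} is a localized solution of the nonlinear Klein-Gordon equation (NKG) whose phase turns uniformly in time. If the phase also winds around an axis, the solution carries angular momentum and is called a \textit{vortex}, or a \textit{spinning $Q$-ball}. Benci and Fortunato \cite{BF} constructed planar vortices by minimizing the energy at fixed charge among the fields with the symmetry of a vortex. The same principle works in three dimensions \cite{BBBS}. It gives no information on the perturbations which break the symmetry, and the stability of these \textit{hylomorphic vortices} is stated as an open problem in \cite{BBBS}.

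A three dimensional vortex is a drop of matter pierced by a line of zeros. It might be destroyed in three ways:

\begin{itemize}
\item the drop may split into fragments;
\item the line may move away from the center and leave the drop;
\item the line may bend.
\end{itemize}

We prove that none of these motions is linearly unstable when the winding number is one and the charge is large. \textit{Every such hylomorphic vortex in $\R^3$ is linearly stable under all perturbations of finite energy.} We also prove that these vortices are \textit{orbitally stable for the nonlinear flow, for all times, in the class of odd fields}, and in the classes with a discrete rotational symmetry. The same results hold for the nonlinear Schr\"odinger equation (NLS). In particular they apply to the three dimensional spinning solitons of the cubic-quintic equation, whose stability was observed numerically in \cite{Mih}.

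These vortices are saddle points of the energy at fixed charge, and their linear stability is gyroscopic, like that of a top. We deduce it from an abstract theorem on conserved quadratic forms. Most of the paper is devoted to checking its assumptions. No numerical computation is used.

\section{Hylomorphic vortices}

\subsection{General features}

We write $x=(x_1,x_2,z)\in\R^3$ and denote by $(r,\theta)$ the polar coordinates of $(x_1,x_2)$. Integrals are taken over $\R^3$ unless otherwise stated, and $\|\cdot\|$ is the $L^2$ norm. We consider
\begin{equation}
\partial_t^2\psi-\Delta\psi+W'(\psi)=0,\qquad W'(\psi)=W'(|\psi|)\frac{\psi}{|\psi|}.\tag{NKG}
\end{equation}
The states are the pairs $\Psi=(\psi,\psi_t)\in\mathcal X=H^1(\R^3,\mathbb C)\times L^2(\R^3,\mathbb C)$. The energy and the charge are
\[
E(\Psi)=\int\frac12|\psi_t|^2+\frac12|\nabla\psi|^2+W(|\psi|),\qquad
H(\Psi)=-\operatorname{Im}\int\psi_t\overline\psi .
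\]
A function of the form $f(r,z)e^{i\theta}$ is called \textit{equivariant}. We denote by $\Pi$ the orthogonal projection on the equivariant functions, and we set $\xi^\perp=\xi-\Pi\xi$. A vortex of winding number one is a solution
\begin{equation}
\psi=e^{-i\omega t}\varphi,\qquad\varphi=u(r,z)e^{i\theta},\qquad u\ge0.\label{ansatz}
\end{equation}
Its angular momentum has modulus $|H|$. Winding number $-1$ is obtained by a reflection. We set
\[
X=\{u=u(r,z)\in H^1(\R^3,\R):u/r\in L^2\},\qquad
J(u)=\int\frac12|\nabla u|^2+\frac{u^2}{2r^2}+W(u),
\]
with $\|u\|_X^2=\|u\|_{H^1}^2+\|u/r\|^2$.

\begin{definition}
A profile of mass $\mu$ is a nonnegative minimizer of $J$ on $\{u\in X:\|u\|^2=\mu\}$. The field (\ref{ansatz}) is a hylomorphic vortex of charge $\sigma>0$ if $(u,\omega)$ minimizes the energy $J(u)+\frac12\omega^2\|u\|^2$ under the constraint $\omega\|u\|^2=\sigma$.
\end{definition}

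Putting $\psi=e^{-i\omega t}(\varphi+\xi)$ in (NKG) and keeping the linear terms, we get
\begin{equation}
(\partial_t-i\omega)^2\xi-\Delta\xi+W''(\varphi)\xi=0,\label{lin}
\end{equation}
where $W''(\varphi)$ is the real differential of $W':\mathbb C\to\mathbb C$ at $\varphi$.

\subsection{Stability results}

We make the following assumptions:

\begin{itemize}
\item (W-i) \textbf{(Regularity)} $W:\R\to\R$ is smooth and even, $W(0)=0$, $W''(0)=m^2$, and $|W''(s)|\le C(1+s^4)$.

\item (W-ii) \textbf{(Hylomorphy)} The function $2W(s)/s^2$, $s>0$, attains its minimum $\omega_0^2$ at exactly one point $s_0$, and $0<\omega_0<m$.

\item (W-iii) \textbf{(Nondegeneracy)} The function $G(s)=W(s)-\frac12\omega_0^2s^2$ satisfies $G'(s)\ge c(s-s_0)$ for $s\ge s_0$, with $c>0$.
\end{itemize}

Assumption (W-ii) is Coleman's condition \cite{Col} with a unique minimum point. Together with (W-iii), it says that $G$ is a double well on $[0,\infty)$, with nondegenerate zeros at $0$ and $s_0$. The usual potential of the physics literature,
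\begin{equation}
W(s)=\frac{m^2}2s^2-\frac\alpha4s^4+\frac\beta6s^6,\qquad\alpha,\beta>0,\quad3\alpha^2<16\beta m^2,\label{sextic}
\end{equation}
satisfies all the assumptions, with $G(s)=\frac\beta6s^2(s^2-s_0^2)^2$.

\begin{theorem}\label{main}
Assume (W-i), (W-ii), (W-iii). There is $\sigma_*$ such that, for every $\sigma\ge\sigma_*$, hylomorphic vortices of charge $\sigma$ exist and each of them is linearly stable. More precisely, for each of them there is $C$ such that every solution $\Xi=(\xi,\xi_t)\in C(\R,\mathcal X)$ of (\ref{lin}) satisfies
\begin{equation}
\|\Xi(t)\|_{\mathcal X}\le C(1+|t|)^3\|\Xi(0)\|_{\mathcal X}.\label{poly}
\end{equation}
In particular the spectrum of the generator of (\ref{lin}) is purely imaginary. Moreover, the part which breaks the symmetry is bounded up to a uniform translation: there is $\mathbf v\in\R^2\times\{0\}$, depending on $\Xi(0)$, such that
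\begin{equation}
|\mathbf v|+\sup_t\|\Xi^\perp(t)-t(\mathbf v\cdot\nabla\varphi,0)\|_{\mathcal X}\le C\|\Xi^\perp(0)\|_{\mathcal X}.\label{bounded}
\end{equation}
\end{theorem}

Some polynomial growth is unavoidable, since a perturbation can set the vortex in motion.

We shall see that a profile is even in $z$ after a translation. Let $\Gamma_\sigma$ be the set of the states $e^{i\alpha}(\varphi,-i\omega\varphi)$, $\alpha\in\R$, of the hylomorphic vortices of charge $\sigma$ which are even in $z$. We consider two kinds of classes $\mathcal S\subset\mathcal X$, each with a set $\Gamma\subset\mathcal S$:

\begin{itemize}
\item $\mathcal S$ consists of the odd states, $\Psi(-x)=-\Psi(x)$, and $\Gamma$ consists of all the rotations of the elements of $\Gamma_\sigma$;

\item for an integer $k\ge2$, $\mathcal S$ consists of the states with $\Psi(r,\theta+2\pi/k,z)=e^{2\pi i/k}\Psi(r,\theta,z)$, and $\Gamma$ consists of the vertical translates of the elements of $\Gamma_\sigma$.
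\end{itemize}

\begin{theorem}\label{orbital}
Under the same assumptions, let $\sigma\ge\sigma_*$ and let $(\mathcal S,\Gamma)$ be as above. For every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. If $\Psi\in C(I,\mathcal S)$ is a solution of (NKG) which conserves $E$ and $H$ on an interval $I\ni0$, and $\operatorname{dist}(\Psi(0),\Gamma)<\varepsilon'$, then $\operatorname{dist}(\Psi(t),\Gamma)<\varepsilon$ for all $t\in I$.
\end{theorem}

The corresponding results for (NLS) are in Theorem \ref{nls}.

For $Q$-balls without spin, stability follows from the minimality of the energy (\cite{CL}, \cite{BBBM}). Spinning $Q$-balls in $\R^3$ were found numerically by Volkov and W\"ohnert \cite{VW}, and existence proofs are in \cite{BBR} and \cite{BBBS}. The existence statement in Theorem \ref{main} is therefore essentially known. In \cite{BBBS} it is also shown that vortices are not global minimizers of the energy, and the planar simulations reported there suggest instability. For the cubic-quintic (NLS), computations indicate that large vortices are stable, both in the plane (\cite{QM}, \cite{PW}) and in space \cite{Mih}. Instability theorems for planar vortices are due to Mizumachi \cite{Miz}, for pure powers, and to Cuccagna and Maeda \cite{CM}. We know of no earlier proof of the stability of a three dimensional vortex of (NKG) or of the translation invariant (NLS) under perturbations which break the axial symmetry.

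Two ideas used below are known. One is to factorize the second variation by means of the translation mode and to compare the higher Fourier modes with the first one. It comes from the theory of the planar Ginzburg-Landau vortex (\cite{Mir}, \cite{DFK}). The other is to pass to a rotating frame, as is usual for trapped condensates \cite{FS}. The main new difficulty is that the vortex line ends on a free surface. We treat this junction by showing that the \textit{rotation} mode is positive in a half space (Lemma \ref{oblate}). In this way we need neither an asymptotic expansion of the profile nor its uniqueness.

\begin{remark}
We do not claim orbital stability for all times without any symmetry. The conditional results of \cite{CM} suggest that it may fail, through a slow nonlinear transfer of energy to radiation. Remark \ref{long} gives a nonlinear estimate without symmetry on long time intervals.
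\end{remark}

\section{An abstract theorem}

Let $U(t)$ be a strongly continuous linear group on a real or complex Hilbert space $\mathcal H$. Let $B$ be a bounded Hermitian form which is invariant under $U(t)$, and write $B(y)=B(y,y)$. We consider the following assumptions:

\begin{itemize}
\item (H1) $B$ is coercive on a closed hyperplane $\mathcal H_0$, which need not be invariant.

\item (H2) There are $y_0,y_1$ with $U(t)y_0=y_0$, $U(t)y_1=y_1+ty_0$ and $B(y_1,y_0)\ne0$.

\item (H3) $B$ is the sum of a coercive form and a compact form, and $B\ge0$ on the kernel of an invariant bounded linear functional $q$.

\item (H4) $U(t)$ grows at most linearly on $Z=\{y\in\ker q:B(y)=0\}$.
\end{itemize}

\begin{theorem}\label{abstract}
(a) If (H1) and (H2) hold, then for every $y$ there is a scalar $\alpha$ such that $|\alpha|+\sup_t\|U(t)y-\alpha ty_0\|_{\mathcal H}\le C\|y\|_{\mathcal H}$.

(b) If (H3) and (H4) hold, then $\|U(t)\|\le C(1+|t|)^3$.
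\end{theorem}

\begin{pf}
(a) The invariance gives $B(y_1+ty_0,y_0)=B(y_1,y_0)$, so $B(y_0)=0$. Hence $y_0\notin\mathcal H_0$, and $B$ is nondegenerate on the span of $y_0,y_1$. The $B$-orthogonal space $\mathcal H'$ of this span is a closed invariant complement of it. Given $y\in\mathcal H'$, choose $s$ with $y-sy_0\in\mathcal H_0$. Then
\[
B(y)=B(y-sy_0)\ge c\|y-sy_0\|_{\mathcal H}^2\ge c'\|y\|_{\mathcal H}^2,
\]
because the projection on $\mathcal H'$ is bounded. So $U(t)$ is bounded on $\mathcal H'$, and we take as $\alpha$ the component of a vector along $y_1$.

(b) By (H3), $Z$ is an invariant subspace of finite dimension, and $\sqrt B$ is equivalent to the quotient norm of $\ker q/Z$. Hence $U(t)$ is bounded on $\ker q/Z$. It is the identity on $\mathcal H/\ker q$. Thus $U(\pm1)$ is a triangular matrix of $3\times3$ blocks, and the $j$-th powers of its diagonal blocks are $O(j)$, $O(1)$, $O(1)$. Each block of $U(\pm1)^j$ is then a sum of $O(j^2)$ terms of size $O(j)$.
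\end{pf}

\section{The shape of large vortices}

\subsection{Main features}

In Sections 4 and 5, $u$ is any profile of large mass $\mu$, and $R$ is defined by
\[
\mu=\tfrac43\pi s_0^2R^3 .
\]
Positive constants $c,C$ do not depend on $R$ or $u$, and $o(1)$ refers to $R\to\infty$, uniformly in $u$. All the statements are meant for $R$ large. In the Appendix we show that profiles exist, and that a hylomorphic vortex of large charge has a profile of large mass.

We set
\[
e(w)=\int\frac12|\nabla w|^2+\frac{w^2}{2r^2}+G(w),\qquad e_\mu=\inf_{\|w\|^2=\mu}e(w),
\]
so that $e(u)=e_\mu$. Let $\Phi(s)=\int_0^s\sqrt{2G}$ and $\tau=\Phi(s_0)$. Let $\Theta:\R\to(0,s_0)$ solve $\Theta'=\sqrt{2G(\Theta)}$, $\Theta(0)=s_0/2$. It satisfies $\Theta''=G'(\Theta)$ and converges exponentially at $\pm\infty$. The test function $\min(r,1)\Theta(R'-|x|)$ has mass $\mu$ for some $R'=R(1+o(1))$, and its axis contributes $O(R\log R)$ to $e$. Hence
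\begin{equation}
e_\mu\le4\pi\tau R^2(1+o(1)).\label{upper}
\end{equation}

The profile solves
\begin{equation}
-\Delta u+\frac u{r^2}+G'(u)=\kappa u,\label{eq}
\end{equation}
and we set $\omega=(\omega_0^2+\kappa)^{1/2}$. We test (\ref{eq}) with $u$ and use the fact that $e(t^{-3/2}u(\cdot/t))$ is minimal at $t=1$. This gives
\[
\kappa\mu=\frac13\int\Big(|\nabla u|^2+\frac{u^2}{r^2}\Big)+2\int G(u).
\]
By (W-iii), $G'(s)\ge\kappa s$ for $s\ge s_1=s_0+C\kappa$. Testing (\ref{eq}) with $(u-s_1)_+$, we conclude that
\begin{equation}
0<\kappa\le C/R,\qquad u\le s_0+C/R.\label{kappa}
\end{equation}

We introduce the operators
\[
L_\pm=-\Delta+\frac1{r^2}+V_\pm,\qquad V_+=G''(u)-\kappa,\qquad V_-=\frac{G'(u)}u-\kappa,
\]
and write $L_\pm(a)$, $L_\pm(a,b)$ for their quadratic and bilinear forms on $X$. We fix a small $\epsilon_0>0$ such that
\begin{equation}
\begin{aligned}
G''(s)&\ge c&&\text{if }0\le s\le\epsilon_0\text{ or }|s-s_0|\le\epsilon_0,\\
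G''(s)-G'(s)/s&\ge c&&\text{if }|s-s_0|\le\epsilon_0.
\end{aligned}\label{wells}
\end{equation}

The function $\varphi=ue^{i\theta}$ solves $\Delta\varphi=V_-\varphi$ in $\R^3$. So it is smooth, its derivatives are bounded uniformly in $R$, and it decays exponentially together with its derivatives. The smooth function $f=u/r$ solves $f_{rr}+3f_r/r+f_{zz}=V_-f$, which is the equation $\Delta f=V_-f$ in $\R^5$. The Harnack inequality and the interior gradient estimate give
\begin{equation}
u/r>0,\qquad|\nabla\log(u/r)|\le C.\label{harnack}
\end{equation}
In particular there is $r_0\in(0,1)$, independent of $R$, such that
\begin{equation}
\Big|\frac{ru_r}u-1\Big|+\frac{r|u_z|}u\le\frac12\qquad\text{for }r\le r_0.\label{axis}
\end{equation}

Since $L_-u=0$ and $u$ is a constrained minimizer, we have
\begin{equation}
L_-(b)=\int u^2|\nabla(b/u)|^2,\qquad L_+(a)\ge0\ \text{ if }\int au=0.\label{index}
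\end{equation}
Thus $L_+$ is not negative definite on any two dimensional subspace of $X$.

Translations and rotations of the vortex produce the pairs
\[
T_1=\Big(u_r,\frac ur\Big),\qquad T_2=\Big(zu_r-ru_z,\frac{zu}r\Big).
\]
A direct computation from (\ref{eq}) shows that $L_+u_z=0$, and that both $(g,p)=T_1$ and $(g,p)=T_2$ solve
\begin{equation}
\Big(L_++\frac1{r^2}\Big)g=\frac{2p}{r^2},\qquad\Big(L_-+\frac1{r^2}\Big)p=\frac{2g}{r^2}\qquad(r>0).\label{system}
\end{equation}
We shall often use the identity
\begin{equation}
L(\chi f)=\int|\nabla\chi|^2f^2+\chi^2fLf,\label{loc}
\end{equation}
valid for a Schr\"odinger operator $L$ and a Lipschitz cutoff $\chi$.

\begin{lemma}\label{oblate}
After a vertical translation, $u$ is even in $z$. For $r>0$ and $z>0$ we have $u_z<0$ and $zu_r-ru_z>0$.
\end{lemma}

\begin{pf}
We use the reflection argument of \cite{Lop}. Let the plane $z=0$ bisect the mass. The even extensions of the two halves of $u$ are both minimizers, so they solve (\ref{eq}). By unique continuation they coincide with $u$.

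Let $X_+$ be the space of the functions of $X$ which vanish for $z\le0$. Then $L_+\ge0$ on $X_+$, since otherwise a function and its reflection would span a plane on which $L_+$ is negative definite. The function $a=u_z1_{\{z>0\}}\in X_+$ is not zero and $L_+(|a|)=L_+(a)=0$. So $|a|$ minimizes $L_+$ on $X_+$ and solves $L_+|a|=0$ for $r,z>0$. By the strong maximum principle $u_z$ does not vanish there, and hence it is negative.

Let $g=zu_r-ru_z$ on $\{z>0\}$. It vanishes for $z=0$, and by (\ref{axis}) it is positive for $r\le r_0$. Its negative part $g_-$ belongs to $X_+$. Testing (\ref{system}) with $g_-$, we get
\[
L_+(g_-)+\|g_-/r\|^2=-2\int\frac{zu\,g_-}{r^3}\le0,
\]
so $g\ge0$. At a zero of $g$ we would have $\Delta g\ge0$, which contradicts (\ref{system}).
\end{pf}

From now on $u$ is even in $z$.

\subsection{The surface}

The next lemma is the usual sharp interface limit (\cite{Mod}, \cite{LM}).

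\begin{lemma}\label{wall}
We have
\begin{equation}
\int_{|x|>R}u^2=o(R^3),\qquad\int_{|x|<0.95R}|\nabla\Phi(u)|+\frac{|\Phi(u)-\tau|}R=o(R^2).\label{bulk}
\end{equation}
If $f$ is bounded, continuous, and zero for small $r$, then
\begin{equation}
\int f(x/R)\frac{u_r^2}{r^2}\longrightarrow\tau\int_{S^2}f\,dS.\label{sphere}
\end{equation}
\end{lemma}

\begin{pf}
Let $0<t<s_0$. We have $u^2\le C_tG(u)$ where $u\le t$, and $|u-s_0|^2\le C_tG(u)$ where $u>t$. By (\ref{upper}), $|\{u>t\}|=|B_R|(1+o(1))$, locally uniformly in $t$. The coarea formula gives
\[
e_\mu\ge\frac12\int\big(|\nabla u|-\sqrt{2G(u)}\big)^2+\int|\nabla\Phi(u)|,\qquad
\int|\nabla\Phi(u)|\ge\int_0^{s_0}\sqrt{2G(t)}\operatorname{Per}\{u>t\}\,dt .
\]
By the isoperimetric inequality and (\ref{upper}), it follows that
\begin{equation}
\int|\nabla\Phi(u)|=4\pi\tau R^2(1+o(1)),\qquad\int\big||\nabla u|^2-|\nabla\Phi(u)|\big|=o(R^2),\label{equi}
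\end{equation}
and that $\operatorname{Per}\{u>t\}=4\pi R^2(1+o(1))$ for some $t\in[s_0/3,2s_0/3]$. Sets whose isoperimetric ratio tends to the optimal one differ from balls by a vanishing fraction of their volume \cite{FMP}. Our set is symmetric under $x\mapsto-x$, so the ball can be taken to be $B_R$. This proves the first formula in (\ref{bulk}), and it shows that $\Phi(u(R\,\cdot))\to\tau1_{B_1}$ in $L^1$.

By (\ref{equi}) the total variations converge too. In this situation Reshetnyak's theorem \cite[Theorem 2.39]{AFP} says that the integral of any bounded continuous function of the position and of the direction of the gradient, against the total variation measure, passes to the limit. This gives the rest of (\ref{bulk}). Together with (\ref{equi}) it gives (\ref{sphere}), because the $r$-component of the unit normal to $S^2$ is $r$.
\end{pf}

The operator $L_+$ has a negative direction, which corresponds to inflating the drop. We need to know how negative it can be.

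\begin{lemma}\label{Lplus}
There is $\delta\in(0,10^{-3})$, independent of $R$, such that $L_+(a)\ge0$ if $a\in X$ is supported in $\{r\le\delta R\}$. Moreover
\begin{equation}
L_+(a)\ge-\tfrac54\|a/r\|^2\qquad\text{for all }a\in X.\label{54}
\end{equation}
\end{lemma}

\begin{pf}
Let $\chi(r)$ grow from $0$ at $\delta R$ to $1$ at $\sqrt\delta R$, linearly in $\log r$, and be constant elsewhere. Let $\tilde\chi$ be the analogous cutoff between $\delta^2R$ and $\delta R$. Their gradients are at most $\varepsilon/r$, where $\varepsilon=2/|\log\delta|$. Put $h=\chi u_r$, $\tilde h=\tilde\chi u_r$ and $A^2=4\pi\tau$. For fixed $\delta$ we have
\[
\|\tilde\chi u/r^2\|^2\le\mu(\delta^2R)^{-4}=o(1),\qquad\int_{r\ge\delta^2R}\frac{u_r^2}{r^2}\le A^2+o(1).
\]
By (\ref{system}) and (\ref{loc}),
\[
L_+(h)=\int\Big(|\nabla\chi|^2-\frac{\chi^2}{r^2}\Big)u_r^2+2\int\frac{\chi^2uu_r}{r^3},
\]
and the last term is $o(1)$. By (\ref{sphere}) we can fix $\delta$ so small that $\varepsilon\le1/20$ and $L_+(h)\le-A^2/2$ for $R$ large. A function supported in $\{r\le\delta R\}$ is $L_+$-orthogonal to $h$, so the first assertion follows from (\ref{index}).

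Let $-\lambda<0$ be the infimum of $L_+$ on $\{\|a/r\|\le1\}$. Since $V_+\ge c$ outside a compact set, it is attained at some $w$ with $\|w/r\|=1$. Then $P=L_++\lambda r^{-2}\ge0$ and $Pw=0$. Put $t=\int hw/r^2$. The function $h-tw$ is $L_+$-orthogonal to $w$, so $L_+(h-tw)\ge0$. Therefore
\[
\lambda t^2\ge-L_+(h)\ge A^2/2 .
\]
Assume that $\lambda\ge5/4$. By (\ref{loc}) we have $P(\chi w)\le\varepsilon^2$ and $P(\tilde h)\le2\lambda A^2$. On the other hand, $\tilde h=u_r$ on the support of $\chi$, so (\ref{system}) gives
\[
P(\chi w,\tilde h)=(\lambda-1)t+2\int\frac{\chi wu}{r^3}=(\lambda-1)t+o(1).
\]
The Cauchy-Schwarz inequality for $P$ yields $(\lambda-1)A/\sqrt{2\lambda}\le\varepsilon A\sqrt{2\lambda}+o(1)$. So $1/5\le(\lambda-1)/\lambda\le1/10+o(1)$, a contradiction.
\end{pf}

Minimality also prevents the drop from having weakly attached parts. We express this as a weighted isoperimetric inequality, obtained by the cutting argument familiar from density estimates.

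\begin{lemma}\label{iso}
There is $c_1>0$ with the following property. Let $A\subset\{r\ge4\}$ be an axially symmetric open set with smooth boundary, and let $M=\int_Au^2\le c_1R^3$. Then
\begin{equation}
\int_{\partial A}u^2\,dS\ge c\min(M,M^{2/3}).\label{cheeger}
\end{equation}
Moreover
\begin{equation}
V_\pm\ge c-CR^2/r^2.\label{outside}
\end{equation}
\end{lemma}

\begin{pf}
Call $P$ the left hand side of (\ref{cheeger}). Let $f$ be the convolution of $1_A$ with a fixed radial mollifier supported in $B_1$. By the relative isoperimetric inequality in unit balls,
\[
\big(f(1-f)+|\nabla f|\big)(x)\le C\min\big(|B_1(x)\cap A|,|B_1(x)\setminus A|\big)\le C\operatorname{Per}(A;B_1(x)).
\]
By (\ref{harnack}), the values of $u$ in each of the relevant balls are comparable. Hence
\[
\int u^2\big(f(1-f)+|\nabla f|\big)\le CP,\qquad cM\le\int u^2f\le CM .
\]
Let $u_1=(1-f)u$ and $u_2=fu$. We have $|\nabla u|\le Cu$ on the support of $f$. Also $G(u_1)+G(u_2)\le G(u)+Cu^2f(1-f)$, because $|G'(s)|\le Cs$ for bounded $s$. It follows that
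\[
e(u_1)+e(u_2)\le e_\mu+CP,\qquad\|u_1\|^2\ge\mu-CM,\qquad\|u_2\|^2\ge cM-CP.
\]
Since $e(u_1(\cdot/t))\le t^3e(u_1)$ for $t\ge1$, we have $e(u_1)\ge e_\mu\|u_1\|^2/\mu\ge e_\mu-CM/R$. So $e(u_2)\le C(P+M/R)$. The Sobolev inequality for $\Phi(u_2)\in W^{1,1}$ gives $|\{u_2>s_0/2\}|\le Ce(u_2)^{3/2}$. Thus $\|u_2\|^2\le C(e(u_2)+e(u_2)^{3/2})$, and
\[
M\le C(P+P^{3/2})+C\big(R^{-1}+c_1^{1/2}\big)M.
\]
This proves (\ref{cheeger}) if $c_1$ is small.

Now let $M(t)=\int_{r>t}u^2$. By (\ref{bulk}), $M(R)=o(R^3)$, and by (\ref{cheeger}), $-M'\ge c\min(M,M^{2/3})$ for $t\ge R$. Hence $M(2R-1)=o(1)$. As $\nabla u$ is bounded, $u\le\epsilon_0$ for $r\ge2R$. This and (\ref{wells}) give (\ref{outside}).
\end{pf}

\subsection{The core}

Lemma \ref{oblate} provides a positive solution of (\ref{system}) away from the plane $z=0$. Near this plane we shall use $T_1$.

\begin{lemma}\label{core}
We have $u_r>0$ for $0<r\le\delta R/4$, $|z|\le R/2$.
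\end{lemma}

\begin{pf}
\textit{Step 1. The bulk.} By (\ref{bulk}) there is $z\in[0.75R,0.8R]$ at which
\[
\int_{\delta R/2}^{R/2}\Big(|\partial_r\Phi(u)|+\frac{|\Phi(u)-\tau|}R\Big)dr=o(1).
\]
So $u=s_0+o(1)$ on this segment. By Lemma \ref{oblate} and (\ref{kappa}), the same holds for $\delta R/2\le r\le R/2$, $|z|\le0.75R$. In this region $w=s_0-u$ satisfies $-\Delta w+cw\le CR^{-2}$ wherever $w>0$. Comparison with an exponential barrier in balls of radius $\delta R/2$ gives
\begin{equation}
u\ge s_0-CR^{-2}\qquad\text{for }r=\delta R,\ |z|\le0.7R.\label{side}
\end{equation}

\textit{Step 2. The core has bounded radius.} We slide a toroidal subsolution towards the axis. Let $D=R/20$, $|z_0|\le0.6R$ and $K\le t\le3\delta R$, where $K$ is a large constant. We set
\[
y=(r-t-D,z-z_0),\qquad d=D-|y|,\qquad w_t=\Theta(d)-r^{-3/2},
\]
and $\mathcal P_t=\{w_t>0,\ r\le\delta R\}$. On $\mathcal P_t$ we have $-C\log(2+r)\le d\le r-t$. Hence
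\[
r\ge t/2,\qquad D/2\le t+D-r\le|y|\le2D,\qquad|z|\le0.7R,
\]
and therefore
\[
\Delta d=-\frac1{|y|}+\frac{t+D-r}{r|y|}\ge-\frac{40}R+\frac1{4r}\ge\frac1{8r}.
\]
Since $|\nabla d|=1$ and $\kappa>0$, on $\mathcal P_t$ we get
\[
-\Delta w_t+\frac{w_t}{r^2}+G'(w_t)-\kappa w_t\le-\frac{\Theta'(d)}{8r}+G'(w_t)-G'(\Theta(d))+\frac C{r^2}.
\]
If $\Theta(d)$ is within $\epsilon_0/2$ of $0$ or of $s_0$, the right hand side is at most $-cr^{-3/2}+Cr^{-2}$, by (\ref{wells}). Otherwise it is at most $-cr^{-1}+Cr^{-3/2}$. So $w_t$ is a strict subsolution of (\ref{eq}) on $\mathcal P_t$ if $K$ is large.

The set $\mathcal P_{3\delta R}$ is empty. Let $t$ decrease. A first contact point of $w_t$ with $u$ would lie in $\mathcal P_t$. By (\ref{side}) it cannot lie on $r=\delta R$, and the strict inequality excludes an interior contact. Thus $u\ge w_K$ for $r\le\delta R$. Taking $z=z_0$, we obtain $u\ge\Theta(r-K)-r^{-3/2}$ in the cylinder
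\[
\mathcal C=\{r<\delta R,\ |z|<0.6R\}.
\]
By (\ref{wells}) and (\ref{harnack}), it follows that
\begin{equation}
V_+\ge c-C/r^2\ \text{ in }\mathcal C,\qquad u\ge c\ \text{ in }\mathcal C\cap\{r\ge r_0/2\}.\label{incyl}
\end{equation}

\textit{Step 3. The sign of $u_r$.} For $a$ supported in $\overline{\mathcal C}$ we have both $L_+(a)\ge0$ and $L_+(a)\ge c\|a\|^2-C\|a/r\|^2$. Hence $L_+(a)+\|a/r\|^2\ge c\|a\|^2$. Let $v$ be the negative part of $u_r$, which vanishes for $r\le r_0$. Let $\chi=\exp(\gamma\operatorname{dist}(x,\R^3\setminus\mathcal C))-1$. Testing (\ref{system}) with $\chi^2v$, we get
\[
c\|\chi v\|^2\le L_+(\chi v)+\|\chi v/r\|^2\le\int|\nabla\chi|^2v^2\le2\gamma^2\big(\|\chi v\|^2+\|v\|^2\big).
\]
For a small fixed $\gamma$ this gives $\|\chi v\|^2\le CR^2$. Since $v$ is uniformly Lipschitz, $v\le e^{-cR}$ for $r\le\delta R/2$, $|z|\le0.55R$.

Suppose that $u_r(x_0)\le0$ at a point $x_0$ of the region in the statement. Then $r(x_0)>r_0$. The function $u_r+R^{-4}|x-x_0|^2$ is positive on $\partial B_{r_0/2}(x_0)$, so it has a nonpositive minimum inside this ball. At the minimum point $|u_r|\le e^{-cR}$ and $\Delta u_r\ge-6R^{-4}$. But (\ref{system}) and (\ref{incyl}) give $\Delta u_r\le Ce^{-cR}-cR^{-3}$ there, a contradiction.
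\end{pf}

\section{The second variation}

\subsection{General features}

For $n\ge1$ and pairs $Y=(a,b)$ of functions of $(r,z)$, we set
\[
Q_n(Y)=\int|\nabla Y|^2+V_+|a|^2+V_-|b|^2+\frac{(n+1)^2|a-b|^2+(n-1)^2|a+b|^2}{2r^2}.
\]
We shall see in Section 6 that this is the second variation of the energy on the $n$-th Fourier mode. The component $a$ perturbs the modulus and $b$ perturbs the phase. Let $X_n$ be the Hilbert space whose squared norm is obtained from $Q_n$ by replacing $V_\pm$ with $1$. For real $a,b\in X$,
\begin{equation}
Q_n(Y)=L_+(a)+L_-(b)+\int\frac{n^2(a^2+b^2)-4nab}{r^2}.\label{Qn}
\end{equation}
We fix the scales
\[
\rho_0=R^{0.96},\qquad\rho=R^{0.98},\qquad\Omega=\rho_0^{-2}=R^{-1.92}.
\]
The aim of this section is the following result.

\begin{proposition}\label{key}
(a) For $n\ge2$ we have $Q_n(Y)\ge cR^{-2}\|Y\|_{X_n}^2$, with $c$ independent of $n$.

(b) On a closed hyperplane of $X_1$ we have
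\[
Q_1(Y)+2\Omega\operatorname{Re}\int a\bar b\ge cR^{-2}\|Y\|_{X_1}^2 .
\]
\end{proposition}

The additional term in (b) comes from a rotating frame. Heuristically, a displaced vortex line precesses with a frequency of order $R^{-2}\log R$, while the waves on the surface have frequencies of order at least $R^{-3/2}$. We have chosen $\Omega$ in the gap between them.

The forms have real coefficients, and the axis has zero capacity. So in the proofs we may assume that $Y$ is real, smooth, and compactly supported in $\{r>0\}$. If $\sum\chi_j^2=1$, then
\begin{equation}
Q_1(Y)=\sum Q_1(\chi_jY)-\sum\int|\nabla\chi_j|^2|Y|^2.\label{ims}
\end{equation}
If $(g,p)$ solves (\ref{system}) and is positive on the support of $Y=(g\alpha,p\beta)$, then (\ref{loc}) gives
\begin{equation}
Q_1(Y)=\int g^2|\nabla\alpha|^2+p^2|\nabla\beta|^2+\frac{2gp}{r^2}(\alpha-\beta)^2.\label{picone}
\end{equation}

\subsection{Estimates near the axis and far from it}

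\begin{lemma}\label{inner}
If $Y$ is supported in $\{r\le\rho\}$, then $Q_1(Y)\ge-CR^{-2}\|Y\|^2$ and
\[
Q_1(Y)+2\Omega\int_{r\le\rho_0}ab\ge\Omega\int_{r\le\rho_0}|ab|+\frac\Omega4\int_{r\le r_0}|Y|^2-CR^{-2}\|Y\|^2 .
\]
\end{lemma}

\begin{pf}
We apply (\ref{ims}) with functions of $z$ supported in $\{|z|<R/2\}$ and in $\{\pm z>R/4\}$. The error is at most $CR^{-2}\|Y\|^2$. By Lemmas \ref{core} and \ref{oblate}, we can use (\ref{picone}) with $(g,p)=T_1$ in the first region, and with $(g,p)=\pm T_2$ in the other two. This proves the first inequality. For $r\le\rho_0$ we have, in each region,
\[
\frac{2gp}{r^2}(\alpha-\beta)^2+2\Omega ab\ge\Omega gp(\alpha^2+\beta^2)=\Omega\Big(\frac pga^2+\frac gpb^2\Big).
\]
The last expression is at least $2\Omega|ab|$. For $r\le r_0$ it is also at least $\Omega|Y|^2/2$, since $1/2\le g/p\le3/2$ by (\ref{axis}). We take the mean of these two bounds and add over the three regions.
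\end{pf}

Far from the axis the two components almost decouple. Indeed, a perturbation of the modulus with small energy lives on the surface, while a perturbation of the phase with small energy spreads over the whole drop. To make this precise we set
\[
[a]_+^2=L_+(a)+2\|a/r\|^2,\qquad[b]_-^2=L_-(b)+\|b/r\|^2 .
\]
By (\ref{index}), (\ref{54}) and (\ref{outside}),
\begin{equation}
[a]_+^2\ge\tfrac34\|a/r\|^2,\qquad\|a\|_X\le CR[a]_+,\qquad\|b\|_X\le CR[b]_-.\label{norms}
\end{equation}
This gives $\int|ab|\le CR^2[a]_+[b]_-$. We need a smaller exponent.

\begin{lemma}\label{cross}
For $a,b\in X$ we have $\displaystyle\int_{r\ge8}|ab|\le CR^{11/6}[a]_+[b]_-$.
\end{lemma}

\begin{pf}
By (\ref{index}), a cutoff between $r=4$ and $r=8$ increases $[b]_-$ at most by a constant factor. So we may assume that $b\ne0$ is smooth, with compact support in $\{r\ge4\}$. Let $\Sigma=\{u\le s_0-\epsilon_0\}$. By (\ref{upper}), $\int_\Sigma u^2\le CR^2$.

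Put $k^2=R^{-5/2}\|b\|^2$ and $f=(|b|/u-k)_+^2$. Then $\int_{\{f>0\}}u^2\le R^{5/2}$. We apply (\ref{cheeger}) to almost every superlevel set of $f$. The coarea formula gives
\[
\int u^2f\le CR^{5/6}\int u^2|\nabla f|\le CR^{5/6}\Big(\int u^2f\Big)^{1/2}L_-(b)^{1/2}.
\]
Hence, by (\ref{norms}),
\begin{equation}
\int_\Sigma b^2\le2\int u^2f+2k^2\int_\Sigma u^2\le CR^{5/3}[b]_-^2.\label{onsigma}
\end{equation}

Now we replace $a,b$ by their moduli, which does not change their norms. The forms $P=L_++2r^{-2}$ and $L_-$ are nonnegative and uniformly bounded on $X$. So
\[
\int(V_+-V_-)ab\le P(a,b)-L_-(a,b)\le C[a]_+\|b\|_X+C\|a\|_X[b]_-\le CR[a]_+[b]_- .
\]
The function $V_+-V_-$ is bounded, and by (\ref{wells}) it is at least $c$ outside $\Sigma$. Therefore
\[
\int ab\le CR[a]_+[b]_-+C\|a\|\Big(\int_\Sigma b^2\Big)^{1/2},
\]
and we conclude by (\ref{norms}) and (\ref{onsigma}).
\end{pf}

\subsection{Proof of Proposition \ref{key}}

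In both parts we choose an angle $\vartheta(r)\in[0,\pi/2]$, equal to $\pi/2$ for $r\ge\rho$, and we write
\[
Y^{\rm in}=Y\cos\vartheta=(a_1,b_1),\qquad Y^{\rm out}=Y\sin\vartheta=(a_2,b_2).
\]

\begin{pf}[Proof of (a)]
Let $\vartheta$ vanish for $r\le\rho_0$ and be linear in $\log r$ on $[\rho_0,\rho]$. The error in (\ref{ims}) is $o(1)\|Y/r\|^2$. By Lemma \ref{inner}, $Q_1(Y^{\rm in})\ge-C(\rho/R)^2\|Y/r\|^2$. Since $\Omega R^{11/6}=o(1)$, Lemma \ref{cross} and (\ref{norms}) give
\[
Q_1(Y^{\rm out})\ge[a_2]_+^2+[b_2]_-^2-\|a_2/r\|^2-4\Omega\int|a_2b_2|\ge-\big(\tfrac14+o(1)\big)\|a_2/r\|^2 .
\]
Thus $Q_1(Y)\ge-\frac12\|Y/r\|^2$. By (\ref{Qn}),
\[
Q_n(Y)\ge Q_1(Y)+(n-1)^2\|Y/r\|^2\ge\tfrac12\|Y/r\|^2\qquad(n\ge2).
\]
Finally, (\ref{outside}) gives $c\|Y\|_{X_n}^2\le Q_n(Y)+CR^2\|Y/r\|^2$.
\end{pf}

\begin{pf}[Proof of (b)]
We now choose $\vartheta$ so that the outer part pays for the localization error. Let $\gamma=0.99$ and
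\[
\vartheta(r)=2\arctan\big((r/\rho)^\gamma\big)\qquad\text{for }r_0\le r\le\rho .
\]
On $[0,r_0]$ let $\vartheta$ be linear, with $\vartheta(0)=0$. Since $\rho^{-2\gamma}=R^{-1.9404}=o(\Omega)$, we have
\begin{align}
&\vartheta'=\gamma r^{-1}\sin\vartheta,\qquad r^{-1}\sin\vartheta\ge\rho^{-1}&&\text{for }r_0<r<\rho,\label{t1}\\
&\vartheta'^2+r^{-2}\sin^2\vartheta=o(\Omega),\qquad\sin\vartheta=o(1)&&\text{for }r\le\rho_0,\label{t2}\\
&\sin^2\vartheta\ge R^{-0.04}&&\text{for }r\ge\rho_0.\label{t3}
\end{align}
The hyperplane is $\{\int au\sin\vartheta=0\}$. On it $L_+(a_2)\ge0$, by (\ref{index}). So all the terms of
\[
\mathcal D=L_+(a_2)+L_-(b_2)+\|Y^{\rm out}/r\|^2
\]
are nonnegative, and $[a_2]_+^2+[b_2]_-^2\le2\mathcal D$. Put $\mathcal N=\int_{r\le r_0}|Y|^2$. By (\ref{t1}) and (\ref{norms}),
\begin{equation}
\|Y^{\rm in}\|^2\le\mathcal N+\rho^2\mathcal D,\qquad\|Y^{\rm out}\|^2\le CR^2\mathcal D.\label{L2}
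\end{equation}
By (\ref{Qn}) and (\ref{ims}),
\begin{align*}
Q_1(Y)+2\Omega\int ab={}&\Big[Q_1(Y^{\rm in})+2\Omega\int_{r\le\rho_0}a_1b_1\Big]+\Big[\mathcal D-\int\vartheta'^2|Y|^2\Big]\\
&+\int_{r\le\rho_0}\Big(2\Omega-\frac4{r^2}\Big)a_2b_2+\int_{r>\rho_0}\Big(2\Omega ab-\frac{4a_2b_2}{r^2}\Big).
\end{align*}
We estimate the four terms in turn. By Lemma \ref{inner}, (\ref{t2}) and (\ref{L2}), the first is at least
\[
\Omega\int_{r\le\rho_0}|a_1b_1|+\frac\Omega5\mathcal N-o(1)\mathcal D .
\]
By (\ref{t1}) and (\ref{t2}), the second is at least $(1-\gamma^2)\mathcal D-o(\Omega)\mathcal N$. By (\ref{t2}), the third has modulus at most $o(\Omega)\int_{r\le\rho_0}|a_1b_1|$. By (\ref{t3}) and Lemma \ref{cross}, the fourth has modulus at most
\[
6\Omega R^{0.04}\int_{r>\rho_0}|a_2b_2|\le CR^{11/6-1.88}\mathcal D=o(1)\mathcal D .
\]
Adding up and using (\ref{L2}), we obtain
\[
Q_1(Y)+2\Omega\int ab\ge c(\mathcal D+\Omega\mathcal N)\ge cR^{-2}\|Y\|^2 .
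\]
The left hand side is also at least $\|Y\|_{X_1}^2-C\|Y\|^2$, and (b) follows.
\end{pf}

\section{The nonlinear Klein-Gordon equation}

\subsection{Linear stability}

Let (\ref{ansatz}) be a hylomorphic vortex of large charge $\sigma$. Then $u$ minimizes
\begin{equation}
J(u)+\frac{\sigma^2}{2\|u\|^2},\label{reduced}
\end{equation}
so its frequency $\sigma/\mu$ is the number $\omega$ of Section 4. We write $\xi=e^{i\theta}(\eta_1+i\eta_2)$ with $\eta_1,\eta_2$ real. Equation (\ref{lin}) becomes
\begin{equation}
\begin{aligned}
\ddot\eta_1+2\omega\dot\eta_2+L_+\eta_1+2r^{-2}\partial_\theta\eta_2&=0,\\
\ddot\eta_2-2\omega\dot\eta_1+L_-\eta_2-2r^{-2}\partial_\theta\eta_1&=0.
\end{aligned}\label{real}
\end{equation}
We expand $\eta_1=\sum a_ne^{in\theta}$, $\eta_2=\sum ib_ne^{in\theta}$, and set $Y_n=(a_n,b_n)$. The mode $n=0$ is $\Pi\xi$, and the mode $-n$ is determined by the mode $n$. The coefficients of $e^{i(1+n)\theta}$ and $e^{i(1-n)\theta}$ in $\xi$ are $a_n-b_n$ and $\overline{a_n+b_n}$. Hence $\|\xi^\perp\|_{H^1}^2=2\sum_{n\ge1}\|Y_n\|_{X_n}^2$. The modes evolve independently:
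\begin{equation}
\ddot Y_n+2i\omega S\dot Y_n+Q_nY_n=0,\qquad S(a,b)=(b,a),\label{mode}
\end{equation}
where $Q_n$ also denotes the self-adjoint operator of the form $Q_n$.

\begin{pf}[Proof of Theorem \ref{main}]
Existence is proved in the Appendix. We treat the modes separately.

\textit{The modes $n\ge2$.} Equation (\ref{mode}) conserves $\|\dot Y_n\|^2+Q_n(Y_n)$. By Proposition \ref{key}(a), its flow is bounded on $X_n\times L^2$, uniformly in $n$ and $t$.

\textit{The mode $n=1$.} Let $\nu=\Omega/(2\omega)$. If $Y$ solves (\ref{mode}), then $\tilde Y=e^{i\nu t}Y$ solves
\[
\partial_t^2\tilde Y+2i(\omega S-\nu)\partial_t\tilde Y+(Q_1+\Omega S-\nu^2)\tilde Y=0 .
\]
So the flow on $X_1\times L^2$ conserves
\[
B=\|\dot Y+i\nu Y\|^2+Q_1(Y)+2\Omega\operatorname{Re}\int a\bar b-\nu^2\|Y\|^2 .
\]
Since $\nu^2=o(R^{-2})$, Proposition \ref{key}(b) gives (H1). The pair $T_1$ belongs to $X_1$, because its complex multiples correspond to the functions $\xi=\mathbf v\cdot\nabla\varphi$ with $\mathbf v$ horizontal. We have
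\begin{equation}
Q_1T_1=0,\qquad Q_1(0,ru)=-2ST_1,\qquad\int ruu_r=-\mu.\label{boost}
\end{equation}
Hence $tT_1+i\omega(0,ru)$ solves (\ref{mode}); it is an infinitesimal Lorentz boost. Let $y_1$ be its initial state and let $y_0=(T_1,0)$. Then
\[
B(y_1,y_0)=-i\nu\big(\|T_1\|^2+2\omega^2\mu\big)\ne0,
\]
so (H2) holds. Theorem \ref{abstract}(a), together with the bound for $n\ge2$, proves (\ref{bounded}).

\textit{The mode $n=0$.} For functions independent of $\theta$, the system (\ref{real}) conserves
\[
B=\|\dot\eta_1\|^2+\|\dot\eta_2\|^2+L_+(\eta_1)+L_-(\eta_2),\qquad q=\int u(\dot\eta_2-2\omega\eta_1).
\]
Since $V_\pm\to m^2-\omega^2>0$ at infinity, $B$ is the sum of a coercive form and a compact form. If $q=0$, the Cauchy-Schwarz inequality gives
\[
B\ge L_+(\eta_1)+\frac{4\omega^2}\mu\Big(\int u\eta_1\Big)^2 .
\]
The right hand side is the second variation of (\ref{reduced}), so it is nonnegative and (H3) holds. If $y\in Z$, then $B(y,\cdot)=\lambda q$ for some real $\lambda$. This means that
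\[
\dot\eta_1=0,\qquad\dot\eta_2=\lambda u,\qquad L_+\eta_1=-2\omega\lambda u,\qquad L_-\eta_2=0 .
\]
The solution with these data is $(\eta_1,\eta_2+\lambda tu)$, so (H4) holds. Theorem \ref{abstract}(b) completes the proof of (\ref{poly}). A polynomial bound in both time directions implies that the spectrum of the generator is purely imaginary.
\end{pf}

\begin{remark}
These vortices are not local minimizers of $E$ on $\{H=\sigma\}$. Indeed, $u_r$ takes negative values and $Q_1(T_1)=0$, so
\[
Q_1\big(|u_r|,u/r\big)=-8\int\frac{u\,(u_r)_-}{r^3}<0,
\]
while the mode $n=1$ is tangent to the constraint. Thus Proposition \ref{key}(b) cannot be replaced by an argument based on minimality of the energy.
\end{remark}

\begin{remark}\label{long}
The bound (\ref{poly}) also holds in the domain $H^2\times H^1$ of the generator. In this space the nonlinear remainder is quadratic, since $H^2(\R^3)$ is an algebra. Consider any initial perturbation of size $\varepsilon$ in $H^2\times H^1$. As long as its size stays below $2C\varepsilon(1+|t|)^3$, the Duhamel term is $O(\varepsilon^2(1+|t|)^{10})$. By continuity, the perturbation remains $O(\varepsilon^{4/7})$ for $|t|\le c\varepsilon^{-1/7}$, with constants depending on the vortex.
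\end{remark}

\subsection{Orbital stability}

In this subsection the constants may depend on $\sigma$. Let $E_\sigma$ be the energy of the elements of $\Gamma_\sigma$. By the Appendix, $\Gamma_\sigma$ is compact, and $E_\sigma$ is the least energy of an equivariant state of charge $\sigma$.

\begin{lemma}\label{trap}
There is $d>0$ with the following property. If $\Psi_j\in\mathcal S$, $\operatorname{dist}(\Psi_j,\Gamma)\le d$, $H(\Psi_j)=\sigma$ and $E(\Psi_j)\to E_\sigma$, then $\operatorname{dist}(\Psi_j,\Gamma)\to0$.
\end{lemma}

\begin{pf}
Let $\Psi$ be one of the $\Psi_j$, and let $\Psi_*$ be a nearest point of $\Gamma$. After a rotation or a translation, and a change of phase, $\Psi_*=(\varphi,-i\omega\varphi)\in\Gamma_\sigma$. The functional $F=E-\omega H$ is $C^2$ by (W-i), and $F'(\Psi_*)=0$. Writing $\Psi^\perp=(\xi,\zeta)$, we have
\[
F''(\Psi_*)[\Psi^\perp,\Psi^\perp]=\|\zeta+i\omega\xi\|^2+2\sum_{n\ge1}Q_n(Y_n).
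\]
We claim that this is at least $c\|\Psi^\perp\|_{\mathcal X}^2$.

In the class with $k$-fold symmetry $Y_1=0$, and the claim is Proposition \ref{key}(a). In the odd class $Y_1$ is odd in $z$. We use (\ref{picone}) with $\pm T_2$ in the two half spaces. By density and Fatou's lemma, $Q_1(Y_1)\ge0$, with equality only for the multiples of $T_2$. So, on the odd states annihilated by $\Pi$, the form $F''(\Psi_*)$ is nonnegative, and its kernel is spanned by the two infinitesimal rotations of $\Psi_*$ about horizontal axes. Since $\Psi_*$ is a nearest point, $\Psi^\perp$ is orthogonal to this kernel. The form is coercive up to a compact one, so the claim follows. The constant is uniform, because $\Gamma_\sigma$ is compact and the kernel has constant dimension.

By symmetry $F'(\Pi\Psi)\Psi^\perp=0$. Taylor's formula then gives $F(\Psi)\ge F(\Pi\Psi)+c\|\Psi^\perp\|_{\mathcal X}^2$ if $d$ is small. Since $H(\Pi\Psi)=\sigma-H(\Psi^\perp)$, there is $s=1+O(\|\Psi^\perp\|_{\mathcal X}^2)$ such that $\hat\Psi=s\Pi\Psi$ has charge $\sigma$. As $F'(\Psi_*)=0$, we have $|F(\hat\Psi)-F(\Pi\Psi)|\le Cd\|\Psi^\perp\|_{\mathcal X}^2$. Hence, for $d$ small,
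\[
E(\Psi)\ge E(\hat\Psi)+c\|\Psi^\perp\|_{\mathcal X}^2\ge E_\sigma+c\|\Psi^\perp\|_{\mathcal X}^2 .
\]
So $\Psi_j^\perp\to0$, and $\hat\Psi_j$ is a minimizing sequence of equivariant states. We conclude by Proposition \ref{compact}. In the odd class $\hat\Psi_j$ is even in $z$, so no translation is needed there.
\end{pf}

\begin{pf}[Proof of Theorem \ref{orbital}]
We argue as in \cite{CL}. If the theorem fails, there are $\varepsilon\in(0,d/2)$, solutions $\Psi_j$ and times $t_j$ with $\operatorname{dist}(\Psi_j(0),\Gamma)\to0$ and $\operatorname{dist}(\Psi_j(t_j),\Gamma)=\varepsilon$. By the conservation laws, $E(\Psi_j(t_j))\to E_\sigma$ and $H(\Psi_j(t_j))\to\sigma$. After multiplication by factors tending to $1$, the states $\Psi_j(t_j)$ have charge $\sigma$, and they contradict Lemma \ref{trap}.
\end{pf}

\section{The nonlinear Schr\"odinger equation}

A profile $u$ also gives the solution $\psi=ue^{i(\theta-\omega^2t)}$ of
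\begin{equation}
i\partial_t\psi=-\Delta\psi+W'(\psi),\qquad x\in\R^3.\tag{NLS}
\end{equation}
Here the phase space is $H^1$, and the conserved quantities are $\int\frac12|\nabla\psi|^2+W(|\psi|)$ and the mass $\|\psi\|^2$. Take (\ref{sextic}) with $m=\alpha=\beta=1$ and multiply $\psi$ by $e^{it}$. We obtain the cubic-quintic equation
\[
i\partial_t\psi+\Delta\psi+|\psi|^2\psi-|\psi|^4\psi=0 .
\]

\begin{theorem}\label{nls}
Assume (W-i), (W-ii), (W-iii). There is $\mu_*$ such that, for every $\mu\ge\mu_*$, the conclusions of Theorems \ref{main} and \ref{orbital} hold for (NLS), with $H^1$ in place of $\mathcal X$ and the profiles of mass $\mu$ in place of the hylomorphic vortices of charge $\sigma$.
\end{theorem}

\begin{pf}
The linearized equation for the $n$-th mode is $\dot Y_n=iSQ_nY_n$. It conserves $Q_n(Y_n)$ and $\operatorname{Re}\int a_n\bar b_n$. For $n\ge2$ we use Proposition \ref{key}(a).

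For $n=1$ we take $B=Q_1+2\Omega\operatorname{Re}\int a\bar b$, $y_0=T_1$ and $y_1=\frac i2(0,ru)$. Proposition \ref{key}(b) gives (H1). By (\ref{boost}), $y_1+ty_0$ is a solution and $B(y_1,y_0)=-i\Omega\mu/2$, so (H2) holds.

For $n=0$ the equations are $\dot\eta_1=L_-\eta_2$, $\dot\eta_2=-L_+\eta_1$. We take $B=L_+(\eta_1)+L_-(\eta_2)$ and $q=\int u\eta_1$, and (\ref{index}) gives (H3). On $Z$ we have $L_+\eta_1=\lambda u$ and $L_-\eta_2=0$. The solution is then $(\eta_1,\eta_2-\lambda tu)$, so (H4) holds. Theorem \ref{abstract} now gives linear stability.

The proofs of Lemma \ref{trap} and Theorem \ref{orbital} apply with the mass in place of $H$ and with $F=\int\frac12|\nabla\psi|^2+W(|\psi|)-\frac12\omega^2|\psi|^2$, whose second variation on $\xi^\perp$ is $2\sum_{n\ge1}Q_n(Y_n)$.
\end{pf}

\section{Appendix}

For subcritical potentials the following result is essentially contained in \cite{BBBS}. We give the proof because (W-i) allows critical growth. We extend $J$ to complex valued functions in the obvious way.

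\begin{proposition}\label{compact}
(a) Let $\mu$ be large. Every complex valued minimizing sequence of $J$ at mass $\mu$ has a subsequence which, after vertical translations, converges in the norm of $X$ to a profile times a constant phase.

(b) Let $\sigma$ be large. Every minimizing sequence of $E$ among the equivariant states of charge $\sigma$ has a subsequence which, after vertical translations, converges in $\mathcal X$ to the state of a hylomorphic vortex times a constant phase. The profile of any such vortex has mass $\mu\ge c\sigma$.
\end{proposition}

\begin{pf}
(a) Let $\hat J(w)=J(w)-\frac12m^2\|w\|^2$, and let $I$ be its infimum at mass $\mu$. By (\ref{upper}), $I=e_\mu-\frac12(m^2-\omega_0^2)\mu<0$. A minimizing sequence $w_j$ is bounded in $X$, because $W\ge0$. It does not tend to $0$ in $L^3$, because $W(s)-\frac12m^2s^2\ge-C|s|^3$. By Lions' lemma \cite{Lio}, a bounded sequence in $H^1$ with this property has mass bounded below on some unit balls. By axial symmetry these balls stay at a bounded distance from the axis. So, after translations, $w_j\rightharpoonup w\ne0$ along a subsequence.

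If $0<\|v\|^2<\mu$ and $t^3=\mu/\|v\|^2$, then $I\le\hat J(v(\cdot/t))<t^3\hat J(v)$. That is, $\hat J(v)>I\|v\|^2/\mu$. The Brezis-Lieb lemma \cite{BL} gives $\hat J(w_j)=\hat J(w)+\hat J(w_j-w)+o(1)$, and the mass splits in the same way. If $\|w\|^2<\mu$, we would get $I>I$. Hence $w_j\to w$ in $L^2$. By Fatou's lemma $w$ is a minimizer and the convergence is strong in $X$. The function $|w|$ is a profile, so it is positive for $r>0$. Since $J(|w|)=J(w)$, the phase of $w$ is constant.

(b) For an equivariant state of charge $\sigma$, with $\psi=we^{i\theta}$ and $\mu=\|w\|^2$, we have
\[
E=J(w)+\frac{\sigma^2}{2\mu}+\frac12\Big\|\psi_t+\frac{i\sigma}\mu\psi\Big\|^2 .
\]
The function $h(\mu)=e_\mu+\frac12\omega_0^2\mu+\sigma^2/(2\mu)$ is continuous, as dilations show, and it tends to $\infty$ at $0$ and at $\infty$. At a minimum point, $\sigma^2/(2\mu)\le h(\sigma)\le C\sigma$, so $\mu\ge c\sigma$. Along a subsequence of a minimizing sequence, the masses tend to such a point and the last term of $E$ tends to $0$. We normalize the masses and apply (a).
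\end{pf}

\end{document}
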